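# PHYSICAL STATES FOR THE SLAVE-PARTICLE DECOUPLING SCHEME OF THE t-J MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract**

Le Guillou and Ragoucy showed that the slave-particle decoupling scheme, once properly quantized, obeys the sum rule for the electron number. We prove that its whole momentum distribution is exactly that of a mixed state with no doubly occupied site. This holds at every doping, in every dimension, and for all spinon and holon distributions with canonical statistics. The scheme therefore obeys every kinematic sum rule and inequality on the momentum distribution. When holons condense, the corresponding state has an electron Fermi surface with the Luttinger volume. It also follows that the slave-boson mean-field energy of the infinite-$U$ Hubbard model is a variational upper bound on every Bravais lattice. The slave-boson renormalization factor is asymptotically the largest admissible one, both at small doping and at low density. The result extends to the Hubbard model at finite $U$.

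## I - Introduction

Doped Mott insulators, and the cuprate superconductors in particular, are commonly described by the t-J model [1]:

$$H=\sum_{k,\sigma}\epsilon(k)\,\tilde c^\dagger_{k\sigma}\tilde c_{k\sigma}+J\sum_{\langle ij\rangle}\Big(\vec S_i\cdot\vec S_j-\tfrac14 n_in_j\Big).\tag{1}$$

Here $\tilde c=P_G\,c\,P_G$, and $P_G$ projects onto the configurations without double occupancy. At $J=0$ this is the Hubbard model at infinite $U$. We write $\delta$ for the hole doping and $\rho=(1-\delta)/2$ for the density per spin.

Slave-particle theories [2] split the electron into a spinon and a holon. In the slave-boson representation,

$$\tilde c^\dagger_{i\sigma}=f^\dagger_{i\sigma}b_i,\qquad b_i^\dagger b_i+\sum_\sigma f^\dagger_{i\sigma}f_{i\sigma}=1,\tag{2}$$

and the slave-fermion representation exchanges the two statistics. The decoupling scheme replaces the electron Green's function by the product of those of the spinon and the holon.

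Feng, Wu, Su and Yu [3] objected that this scheme gives a wrong electron number and, with uncondensed holons, no electron Fermi surface. Le Guillou and Ragoucy [4] answered the first objection. They quantized the constrained system by Dirac's method and found that the modified commutation relations restore the sum rules for the electron number and for the total spectral weight. They left the second objection standing. Other works recover particular sum rules by changing the representation or the approximation [5].

The electron number, however, is only one of many conditions that the absence of double occupancy imposes on the momentum distribution $n_e(k)$. One may therefore ask whether the decoupled $n_e(k)$ belongs to any physical state at all. For canonical fermions, Coleman's theorem [6] settles questions of this kind: the normalization and the Pauli bounds suffice. For projected electrons the analogous conditions do not suffice, as Sec. IV shows.

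The question is tied to that of variational energies. The Gutzwiller approximation and its slave-boson form [7] become variational in infinite dimension [8]. In finite dimension, rigorous upper bounds have come from explicit trial states such as the saturated ferromagnet [9]. We know of no earlier proof that the decoupled distribution is physical, or that its energy is an upper bound.

We prove both here. In Sec. II we define the problem and describe two families of physical states. In Sec. III we combine them to reproduce exactly the decoupled distributions of the slave-fermion and slave-boson representations. In Sec. IV we draw the consequences for sum rules, the Fermi surface and the energy, and we show that the result is close to optimal. Sec. V treats the Hubbard model, and Sec. VI gives our conclusions. The Appendix proves the estimate used in Sec. II.

## II - Representability and two families of physical states

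Let $\Lambda$ be a periodic Bravais lattice with $V$ sites, that is, a finite abelian group. We consider $2N$ electrons with $0<2N<V$, so that $\rho=N/V$ and $\delta=1-2\rho$. We call a function $n_e(k)$ *representable* if

$$n_e(k)=\sum_\sigma{\rm Tr}\,\big(\omega\,\tilde c^\dagger_{k\sigma}\tilde c_{k\sigma}\big)\tag{3}$$

for some translation-invariant density matrix $\omega$ with $2N$ electrons and no double occupancy. The representable functions form a convex set.

We shall often use the following elementary fact. A function with values in $[0,1]$ whose sum is an integer $K$ is a convex combination of indicator functions of sets with $K$ elements. Indeed, a function with one fractional value has a second one, and so is not an extreme point.

The first family consists of saturated ferromagnets. Let $0\le\mu(k)\le1$ and $\sum_k\mu(k)=2N$. By the fact just recalled, $\mu$ is the momentum distribution of a mixture of plane-wave Slater determinants with all spins parallel. These have no double occupancy. Taking the two spin directions with equal probability, we obtain a physical state $\omega_\mu$ with

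$$n_e(k)=\mu(k).\tag{4}$$

The second family consists of projected Fermi seas. For any set $F$ of $N$ wave vectors, let

$$\Phi_F=\prod_{k\in F}c^\dagger_{k\uparrow}c^\dagger_{k\downarrow}|0\rangle,\qquad \Psi_F=P_G\Phi_F,\tag{5}$$

and let $n_G(k)$ be the occupation per spin in $\Psi_F$. On the physical space one has

$$[\tilde c_{k\sigma},\tilde c^\dagger_{k\sigma}]_+=1-\frac1V\sum_i n_{i,-\sigma}.\tag{6}$$

A creation operator cannot remove a double occupancy, so $\tilde c^\dagger_{k\sigma}\Psi_F=P_Gc^\dagger_{k\sigma}\Phi_F$. This gives the known relation [10]

$$n_G(k)=1-\rho-\frac{\|P_G\,c^\dagger_{k\uparrow}\Phi_F\|^2}{\|\Psi_F\|^2}.\tag{7}$$

In particular $n_G(k)=1-\rho$ for $k\in F$.

We also need to control $n_G$ outside $F$. We prove in the Appendix that, *for every lattice and every set $F$, the vector $\Psi_F$ is nonzero and*

$$0\le n_G(k)\le\frac{\rho^2}{R}\quad(k\notin F),\qquad R=\delta^2+\frac{\rho}{1+2\delta}.\tag{8}$$

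Let us note that

$$R>\delta/2\qquad\text{for all }0<\delta<1.\tag{9}$$

For $\delta\ge1/2$ this is immediate. For $\delta\le1/2$ it follows from $\delta/2-\delta^2\le1/16$ and $\rho/(1+2\delta)\ge1/8$.

## III - Representability of the decoupled distributions for the slave t-J models

The decoupled formulas take as input the momentum distributions of the slave particles. These have density $\delta$ for the holons and total density $1-\delta$ for the spinons.

We assume only canonical statistics, as in Ref. [3] and in mean-field calculations. Fermionic occupations lie in $[0,1]$. Bosonic occupations are non-negative and may be macroscopic. The modified anticommutator of Ref. [4] would formally leave room for fermionic occupations above one, which we do not consider.

### a) The slave-fermion representation

Eqs. (60) and (63) of Ref. [4] give

$$n_e(k)=1-\delta^2-\frac1V\sum_{q,\alpha}n_{b\alpha}(k+q)\,n_f(q).\tag{10}$$

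The last sum, with its factor $1/V$, lies between $0$ and $1-\delta$. Hence $\delta(1-\delta)\le n_e(k)\le1-\delta^2$. Moreover $\sum_kn_e(k)=2N$. By Eq. (4), the distribution (10) is represented by $\omega_\mu$ with $\mu=n_e$.

### b) The slave-boson representation

Eqs. (80) and (82) of Ref. [4] give

$$n_e(k)=(1-\delta)^2+\frac1V\sum_{q,\sigma}n_{f\sigma}(k+q)\,n_b(q).\tag{11}$$

This can reach $1+\delta^2$, so ferromagnets no longer suffice. Define

$$m(k)=\frac1{2\delta V}\sum_{q,\sigma}n_{f\sigma}(k+q)\,n_b(q).\tag{12}$$

Since $m$ is an average of spinon occupations, Eq. (11) is the case $z=\delta$ of the family

$$n_e(k)=2\big[(1-z)\rho+z\,m(k)\big],\qquad 0\le m(k)\le1,\qquad\sum_km(k)=N.\tag{13}$$

The same form holds when the slave-particle density matrices are not diagonal in $k$, as in a flux phase, provided the holon density is uniform. In that case $m(k)$ is a plane-wave expectation value of the entrywise product of two matrices. One lies between $0$ and $1$, and the other is positive with unit diagonal. Schur's product theorem keeps $m(k)$ in $[0,1]$.

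We now construct a state for Eq. (13). By convexity it is enough to treat the case where $m$ is the indicator function of a set $F$ of $N$ wave vectors. Choose a parameter $r$ with

$$0\le r\le r_*\equiv\min(\delta,R),\tag{14}$$

and put

$$S=\delta r+2\rho(1-\rho),\qquad\lambda=\frac rS,\qquad z(r)=\frac{\delta(\rho+r)}S.\tag{15}$$

Using $\delta=1-2\rho$, one finds

$$1-\lambda=\frac{2\rho(1-\rho-r)}S,\qquad 1-z(r)=\frac\rho S.\tag{16}$$

As $r\le\delta$, we have $1-\rho-r\ge\rho$, and so $0\le\lambda<1$. Define

$$\mu(k)=1\quad(k\in F),\qquad\mu(k)=\frac{\rho^2-r\,n_G(k)}{\rho\,(1-\rho-r)}\quad(k\notin F).\tag{17}$$

Eq. (8) and $r\le R$ give $\mu\ge0$. The inequalities $n_G\ge0$ and $1-\rho-r\ge\rho$ give $\mu\le1$. From Eqs. (15)-(17),

$$2\lambda\,n_G(k)+(1-\lambda)\mu(k)=\begin{cases}2\,[\delta r+\rho(1-\rho)]/S=2\,[(1-z)\rho+z],&k\in F,\\[2pt] 2\rho^2/S=2\,(1-z)\rho,&k\notin F,\end{cases}\tag{18}$$

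with $z=z(r)$. Summing Eq. (18) over $k$ shows that $\sum_k\mu(k)=2N$, so $\omega_\mu$ exists. The physical state

$$\omega=\lambda\,\frac{|\Psi_F\rangle\langle\Psi_F|}{\|\Psi_F\|^2}+(1-\lambda)\,\omega_\mu\tag{19}$$

then has exactly the momentum distribution (13) with $z=z(r)$.

By Eq. (16), $z(r)$ is strictly increasing. At $r=\delta/2$ one has $S=1/2$ and $z=\lambda=\delta$. Eq. (9) shows that $\delta/2<r_*$. Finally, lowering $z$ in Eq. (13) amounts to mixing $m$ with the constant $\rho$, which preserves the conditions on $m$. We have thus proved our main result:

*On every finite Bravais lattice and for every $m$, the distribution (13) is representable whenever*

$$0\le z\le z_-(\delta)\equiv\frac{\delta\,(\rho+r_*)}{\delta r_*+2\rho(1-\rho)}.\tag{20}$$

*One has $z_-(\delta)>\delta$. In particular, the decoupled distribution (11) is always the momentum distribution of a state without double occupancy.*

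For a spinon Fermi sea with fully condensed holons, this state is simple. It is the projected Fermi sea with probability $\delta$, and a mixture of ferromagnets with probability $1-\delta$.

## IV - Consequences and optimality

### a) Sum rules, Fermi surface and energy

Any equality or inequality obeyed by the momentum distribution of every physical state is obeyed by Eqs. (10) and (11). The number sum rule of Ref. [4] is one of these.

By Eq. (6), a physical state has weight $n_e(k)$ for removing an electron and weight $1+\delta-n_e(k)$ for adding one. The decoupled spectral function of Ref. [4] has total weight $1+\delta$. Both of its partial weights therefore agree, at every $k$, with those of the representing state.

We next pass to the lattice $\mathbb Z^d$. Let $m$ be a measurable function on the Brillouin zone, with values in $[0,1]$ and mean $\rho$. On a torus with $V$ sites, average $m$ over the momentum cells and multiply it by $\lfloor\rho V\rfloor/(\rho V)$. These functions converge to $m$ in $L^1$. Apply Eq. (20) on each torus, with $z$ equal to its doping, and take a weak limit point of the states. The limit is translation invariant, has no double occupancy, and has the distribution (13) with $z=\delta$.

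Now let the spinons fill a Fermi sea $F$ of volume fraction $\rho$. Let the holons have a condensate of density $\delta_0\le\delta$ at $q=0$, together with an integrable remainder. The convolution of a bounded function with an integrable one is continuous. The limiting state therefore has

$$\tfrac12n_e(k)=\delta_0\,\mathbf 1_F(k)+\text{a continuous function}.\tag{21}$$

For $\delta_0>0$ this is an electron Fermi surface with the Luttinger volume and jump $\delta_0$. That a condensate produces such a jump in mean-field theory is familiar [2]. Eq. (21) shows that the jump, together with the whole background, occurs in a state that obeys the constraint exactly. For $\delta_0=0$ there is no jump, in agreement with Ref. [3].

Let us turn to the energy. Take any real dispersion with $\sum_k\epsilon(k)=0$. Let $F$ consist of its $N$ lowest levels, and put $E_{\rm free}=2\sum_{k\in F}\epsilon(k)\le0$. The state (19) has kinetic energy $z\,E_{\rm free}$. For $J\ge0$ the exchange term of Eq. (1) is a non-positive operator. The ground-state energy with $2N$ electrons thus obeys

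$$E_0\le z_-(\delta)\,E_{\rm free}\le\delta\,E_{\rm free}.\tag{22}$$

At $J=0$, the last expression is the slave-boson mean-field energy with condensed holons. *That energy is therefore a variational upper bound, for any hopping, any doping and any dimension.*

The ferromagnet alone corresponds to $r=0$ and guarantees only the factor $\delta/(1+\delta)$. At low density that factor tends to $1/2$, whereas $z_-$ tends to $1$.

### b) The largest admissible renormalization factor

Let $z_*$ be the largest $z$ for which Eq. (13) is representable for every $m$. We bound it from above in two ways.

First, Eq. (6) implies $n_e(k)\le1+\delta$. Choosing $m(k)=1$ at one wave vector gives $z_*\le2\delta/(1+\delta)$.

Second, suppose that the torus has an even side. Then there is a lattice vector $a\ne0$ with $2a=0$, and $m(k)=\rho\,(1+e^{ik\cdot a})$ is admissible. For $j=i+a$, Eq. (13) gives

$$\Big\langle\sum_\sigma\big(\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}+\tilde c^\dagger_{j\sigma}\tilde c_{i\sigma}\big)\Big\rangle=4z\rho.\tag{23}$$

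The operator in Eq. (23) vanishes unless the two sites contain exactly one hole, and it then has eigenvalues $\pm1$. It is therefore bounded above by the number of holes on the two sites, whose mean is $2\delta$. Hence $4z\rho\le2\delta$. On such a torus we conclude that

$$\delta<z_-(\delta)\le z_*\le\min\Big(\frac\delta{1-\delta},\ \frac{2\delta}{1+\delta}\Big).\tag{24}$$

For $\delta\le0.3$ one has $R\ge\delta$, so that $z_-=\delta(1+\delta)/(1+\delta^2)$. At low density, Eq. (16) gives $z_-=1-\rho+O(\rho^2)$. The two sides of Eq. (24) therefore determine the optimal factor at both ends of the doping range:

$$z_*=\delta+\delta^2+O(\delta^3)\quad(\delta\to0),\qquad z_*=1-\rho+O(\rho^2)\quad(\rho\to0).\tag{25}$$

In both limits $z_*/\delta\to1$.

Eq. (24) also shows that representability is strictly stronger than the known sum rules. The Gutzwiller approximation [7] is Eq. (13) with $z=2\delta/(1+\delta)$. It obeys the number sum rule and the bounds $0\le n_e(k)\le1+\delta$. Yet for $\delta<1/3$ it violates Eq. (24), so by convexity it is not representable for some Fermi sea.

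This failure also occurs with short-range hopping. The nearest-neighbor chain at infinite $U$ has the energy of spinless fermions [11]. Its ratio $E_0/E_{\rm free}=\sin(\pi\delta/2)$ is below $2\delta/(1+\delta)$ at small doping.

## V - Extension to a slave-boson representation of the Hubbard model

The representation of Zou and Anderson [12] uses two bosons, $b_1$ for empty sites and $b_2$ for doubly occupied sites. Let their densities be $\Delta$ and $d$. Eq. (139) of Ref. [4] reads

$$n_e(k)=(1-\Delta)^2-d^2+2d+2\Delta\,m_1(k)-2d\,m_2(k),\tag{26}$$

where we have set

$$m_1(k)=\frac1{2\Delta V}\sum_{q,\sigma}n_{f\sigma}(k+q)\,n_{b_1}(q),\qquad m_2(k)=\frac1{2dV}\sum_{q,\sigma}n_{b_2}(k+q)\,n_{f\sigma}(q).\tag{27}$$

A term with vanishing $\Delta$ or $d$ is omitted.

Put $x=\Delta+d$ and $s=(1-x)/2$, and assume that $0<x<1$ and that $sV$ is an integer. Both $m_1$ and $m_2$ lie in $[0,1]$ and have mean $s$. Comparing constant terms, one checks that Eq. (26) is identical to

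$$n_e(k)=\frac\Delta x\,2\big[(1-x)s+x\,m_1(k)\big]+\frac dx\,\Big(2-2\big[(1-x)s+x\,m_2(k)\big]\Big).\tag{28}$$

By Sec. III at doping $x$, the first bracket is realized by a state with a density $x$ of empty sites and no double occupancy.

For the second term, apply Sec. III to $m_2(-k)$ and then exchange $c_{i\sigma}$ and $c^\dagger_{i\sigma}$. This transformation sends $n_e(k)$ to $2-n_e(-k)$. It produces a state with a density $x$ of doubly occupied sites and no empty site.

Mix the two states with probabilities $\Delta/x$ and $d/x$. *The resulting grand-canonical state has exactly the distribution (26), a density $\Delta$ of empty sites and a density $d$ of doubly occupied sites.*

Consequently, the decoupled energy $\sum_k\epsilon(k)n_e(k)+UdV$ is a true expectation value of the Hubbard Hamiltonian. With the chemical-potential term included, it bounds the grand-canonical ground-state energy from above for every $U$.

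## VI - Conclusions

Ref. [4] showed that the decoupled momentum distribution has the correct normalization. We have shown that it is the exact distribution of a physical state, in both slave representations of the t-J model and in the Zou-Anderson representation of the Hubbard model. No kinematic test on $n_e(k)$ can therefore rule out the scheme. Its Fermi surface, when there is one, is compatible with the exact constraint, and its energy at $J=0$ is variational. The Gutzwiller approximation, although it obeys the same sum rules, is in general neither representable nor variational.

Our states are statistical mixtures, and we do not claim that they are equilibrium states of Eq. (1). The result does not cover the frequency dependence of the spectral function or the mean-field exchange energy. The exact value of $z_*$ between the bounds (24) remains open.

## Appendix

We prove here that $\Psi_F\neq0$ and that Eq. (8) holds.

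Polynomials of the type used below, and their real-rootedness, are familiar from work on the Kadison-Singer problem [15]. A Lee-Yang theorem for Gutzwiller projection onto singly occupied sites is proved in Ref. [16]. What we need is a quantitative gap in the zeros at finite doping. We obtain it by closing a one-site inequality with translation invariance, in the spirit of Ref. [17] on matchings.

### a) Reality of the zeros

A polynomial is *stable* if it does not vanish when all its variables have positive imaginary part. Differentiating a stable polynomial, identifying two of its variables, or giving one variable a real value produces a stable polynomial or zero [13]. A real stable polynomial in one variable has only real zeros.

We also use a case of the Lieb-Sokal lemma [14]: if $g$ is stable and has degree at most one in each of $x$ and $y$, then $g-\eta\,g_{xy}$ is stable for $\eta>0$. This is trivial if $g_x$ or $g_y$ vanishes identically. Otherwise both are stable. At a point where all variables have positive imaginary part, choose $u$ with ${\rm Im}\,u\ge0$ and $u^2=\eta g_y/g_x$, and put $v=-\eta/u$. Then ${\rm Im}\,v\ge0$ and $ug_x+vg_y=0$. Hence $g-\eta g_{xy}=g(x+u,y+v)\ne0$.

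Let $P$ and $P'$ be the orthogonal projections onto two sets of plane waves, of sizes $N_1$ and $N_2$, with $0<N_1+N_2<V$. In parts a) and b) we write $\rho=(N_1+N_2)/2V$ and $\delta=1-2\rho$.

The Slater determinant associated with $P$ occupies a set $A$ of $N_1$ sites with probability $\det P_A$, the principal minor of $P$ on $A$. By the Cauchy-Binet formula,

$$p(x)=\sum_{|A|=N_1}\det P_A\prod_{i\in A}x_i\tag{A1}$$

is the determinant of the compression of ${\rm diag}(x)$ to the range of $P$. When all ${\rm Im}\,x_i>0$, this compression has positive definite imaginary part. Thus $p$ is stable. Define $p'(y)$ from $P'$ in the same way, and set

$$Z(\eta)=\prod_i(1-\eta\,\partial_{x_i}\partial_{y_i})\,p(x)p'(y)\Big|_{x=y=1}=\sum_{A,B}\det P_A\,\det P'_B\,(1-\eta)^{|A\cap B|}.\tag{A2}$$

Then $Z(0)=1$. The value $Z(1)$ is the squared norm of the projected state in which up spins fill $P$ and down spins fill $P'$.

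By homogeneity,

$$\zeta(t)\equiv\prod_i(1-\partial_{x_i}\partial_{y_i})\,p(x)p'(y)\Big|_{x=y=t}=t^{N_1+N_2}\,Z(t^{-2}).\tag{A3}$$

This polynomial is real and stable, so its zeros are real. All zeros of $Z$ are therefore positive, and

$$Z(\eta)=\prod_j(1-\eta\,\xi_j),\qquad\xi_j>0.\tag{A4}$$

### b) A gap in the zeros

We show that

$$Z(\eta)>0\qquad\text{for}\quad0\le\eta\le\eta_*\equiv\frac1{1-\delta^2}.\tag{A5}$$

If $Z$ has no zero there is nothing to prove. Otherwise let $\eta_0$ be its smallest zero, and take $0<\eta<\eta_0$.

Fix a site $i$. In Eq. (A2), omit the operator at $i$, set $x_i=y_i=s$, and set all other variables to one. The result $c_0+c_1s+c_2s^2$ is real, and it is stable or zero. Hence

$$c_1^2\ge4c_0c_2.\tag{A6}$$

By translation invariance the coefficients do not depend on $i$. From the last form of Eq. (A2),

$$c_0+c_1+(1-\eta)c_2=Z,\qquad c_1+2(1-\eta)c_2=2\rho Z,\qquad Vc_2=-\frac{dZ}{d\eta}.\tag{A7}$$

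The second relation expresses that each configuration has $2\rho V$ particles. The third counts the doubly occupied sites.

Put $D=c_2/Z$. Eq. (A7) gives $c_1/Z=2[\rho-(1-\eta)D]$ and $c_0/Z=\delta+(1-\eta)D$. Eq. (A6) then becomes $(\rho+\eta D)^2\ge D(1+\eta D)$. In terms of $u=\eta D$, this is

$$\eta\ge\frac{u(1+u)}{(\rho+u)^2},\qquad u=\frac1V\sum_j\frac{\eta\xi_j}{1-\eta\xi_j}.\tag{A8}$$

As $\eta$ increases from $0$ to $\eta_0$, the quantity $u$ increases continuously from $0$ to $+\infty$. It therefore equals $\rho/\delta$ at some $\eta<\eta_0$. At that point the right side of the inequality (A8) equals $1/(1-\delta^2)$. Thus $\eta_0>\eta_*$, which proves Eq. (A5).

Since $\eta_*>1$, we have $Z(1)>0$. In particular $\Psi_F\ne0$.

### c) Adding one electron

From now on $P=P'$ is the projection associated with $F$. Let $\phi$ be the normalized plane wave of some $k\notin F$. A subscript $+$ indicates that the up-spin projection has been replaced by $P+\phi\phi^*$. With $W(\eta)=Z_+(\eta)/Z(\eta)$, Eq. (7) reads

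$$n_G(k)=1-\rho-W(1).\tag{A9}$$

The polynomial $p_+(x)+w\,p(x)$ is the determinant of the compression of ${\rm diag}(x)+w\,\phi\phi^*$ to the range of $P+\phi\phi^*$. It is therefore stable in $(x,w)$. By part a), $\zeta_+(t)+w\,\zeta(t)$ is stable in $(t,w)$. It follows that

$$\zeta_+(t)/\zeta(t)=t\,W(t^{-2})$$

has non-negative imaginary part in the upper half-plane.

A real rational function with this property has only simple real poles, with negative residues. Ours is odd and behaves as $t+O(1/t)$ at infinity. It thus equals $t-\sum_la_l/(t-t_l)$, with $a_l>0$ and with poles and weights symmetric under $t\to-t$. Pairing opposite poles gives

$$W(\eta)=1-\eta\sum_l\frac{a_l}{1-\eta\,t_l^2}.\tag{A10}$$

The $t_l$ are zeros of $\zeta$, so Eq. (A5) gives $t_l^2<1/\eta_*$.

We next compute two moments of these weights. Let $\chi$ be the projection onto the sites of $B$, and let $\mathbb E$ denote the average over $B$ with weights $\det P_B$. Summing over $A$ in Eq. (A2) gives $Z=\mathbb E\det(1-\eta\chi P\chi)$. The formula for a rank-one change of a determinant then gives, for small $\eta$,

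$$Z-Z_+=\eta\;\mathbb E\Big[\det(1-\eta\chi P\chi)\,\big\langle\chi\phi,(1-\eta\chi P\chi)^{-1}\chi\phi\big\rangle\Big].\tag{A11}$$

Since $\|\chi\phi\|^2=\rho$ for every $B$, expanding in $\eta$ and comparing with Eq. (A10) yields

$$\sum_la_l=\rho,\qquad\sum_la_lt_l^2=\mathbb E\langle\phi,\chi P\chi\,\phi\rangle.\tag{A12}$$

By Wick's theorem, $\mathbb E\,\chi_i\chi_j=\rho^2+\rho\,\delta_{ij}-|P_{ij}|^2$. In the second sum of Eq. (A12), these three terms contribute as follows. The first gives zero, because $P\phi=0$. The second gives $\rho^2$. The third is non-positive, because the matrix $P_{ij}|P_{ij}|^2$ is positive semidefinite by Schur's product theorem.

Let us define

$$h(\eta)=\sum_l\frac{a_lt_l^2}{1-\eta\,t_l^2}.\tag{A13}$$

Eqs. (A9), (A10) and (A12) then give

$$W(\eta)=1-\eta\rho-\eta^2h(\eta),\qquad n_G(k)=h(1),\qquad h(0)\le\rho^2.\tag{A14}$$

### d) The bound

We claim that $W(\eta_*)\ge0$. Take $M\ge2$ copies of the lattice, that is, the group $\Lambda\times\mathbb Z_M$. Use the projection $P\otimes1$ for both spins, and add the up-spin orbital $\phi\otimes M^{-1/2}(1,\dots,1)$. This orbital is a plane wave of the larger group.

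The copies are independent, so the polynomial (A2) is $Z^M$ before the addition. By Eq. (A11), each copy lowers it by $Z^{M-1}(Z-Z_+)/M$. After the addition it is therefore $Z^{M-1}Z_+$.

The enlarged system has doping $\delta_M=\delta-1/(MV)>0$. Applying Eq. (A5) to it shows that $Z_+>0$ for $0\le\eta\le1/(1-\delta_M^2)$. Letting $M\to\infty$ proves the claim.

By Eq. (A14) and $1-\delta^2-\rho=\rho(1+2\delta)$, the claim is equivalent to

$$h(\eta_*)\le(1-\delta^2)\,\rho\,(1+2\delta).\tag{A15}$$

If $h$ vanishes identically, Eq. (8) is trivial. Otherwise $h>0$ on $[0,\eta_*]$. The Cauchy-Schwarz inequality applied to Eq. (A13) gives $2h'^2\le h\,h''$, so $1/h$ is concave on that interval. Since $1=\delta^2\cdot0+(1-\delta^2)\,\eta_*$, Eqs. (A14) and (A15) give

$$\frac1{n_G(k)}=\frac1{h(1)}\ge\frac{\delta^2}{h(0)}+\frac{1-\delta^2}{h(\eta_*)}\ge\frac{\delta^2}{\rho^2}+\frac1{\rho(1+2\delta)}=\frac R{\rho^2},\tag{A16}$$

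which is Eq. (8).
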